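\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\cU}{\mathrm{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cB}{\mathcal{B}}

\title{Marton's Covering Exponent Lies Between $2$ and $19/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers, Green, Manners, and Tao proved that a set $A\subseteq\F_2^n$ with
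$|A+A|\leq K|A|$ lies in at most $2K^C$ cosets of a subspace no larger than $A$.
The best known bounds on the optimal exponent were $5.287$ from above, due to
Song and Yue, and $1.466$ from below, due to Green and Tao.
We lower the first to $19/6<3.167$ and raise the second to $2$.
Neither proof uses a computer.
\end{abstract}

\section{Introduction}

A set $A\subseteq\F_2^n$ has doubling at most $K$ if $|A+A|\leq K|A|$.
Dense subsets of a subspace have small doubling, and so do unions of a few cosets.
Marton's conjecture, published by Ruzsa~\cite{r99}, gives a converse with
polynomial losses: $2K^C$ translates of one subspace of size at most $|A|$
suffice to cover $A$. Write $C_*$ for the infimum of the valid exponents $C$.

Gowers, Green, Manners, and Tao~\cite{ggmt25} settled the conjecture by showing
$C_*\leq12$. Liao~\cite{l24} reached $9$.
Song and Yue~\cite{sy26} then reached $5.287$ with a computer-verified system of
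entropy inequalities. In the other direction, Green and Tao~\cite{gt09} used
Hamming balls to show $C_*\geq1.466$. This leaves the question:

\begin{center}
{\it Where between $1.466$ and $5.287$ does $C_*$ lie?}
\end{center}

We move both ends of this interval.

\subsection{Our Results}

\begin{theorem}[Upper bound, informal version of Theorem~\ref{thm:upper}]
Every nonempty $A\subseteq\F_2^n$ of doubling at most $K$ can be covered by
$2K^{19/6}$ or fewer translates of a subspace of size at most $|A|$.
\end{theorem}

\begin{theorem}[Lower bound, informal version of Theorem~\ref{thm:lower}]
For arbitrarily large $K$, some set $A$ of doubling at most $K$ meets at least
$K^2/18$ cosets of every subspace of size at most $|A|$.
\end{theorem}

Thus $2\leq C_*\leq19/6$. We do not determine $C_*$, and we know of no example
that rules out $C_*=2$.

The entropic constants improve as well. Corollary~\ref{cor:entropic} gives a
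subspace $V$ with $2\dist[X;\cU_V]\leq3\dist[X;X]$. The constant in~\cite{sy26}
is $6.287$, and no constant below $2.34$ is possible.
For two laws, the same corollary replaces the constant $7.793$ of~\cite{sy26} by $4.8$.

\section{Technique Overview}

Sections~\ref{sec:ggmt} and~\ref{sec:recent} describe the earlier arguments and
what we take from them. Sections~\ref{sec:ours} and~\ref{sec:ours:lower} outline
our two proofs.

\subsection{Summary of GGMT25 and Liao24}\label{sec:ggmt}

From independent copies $X_1,X_2$ of $X$ one forms the sum $X^+=X_1+X_2$ and the
fibre $X^-=(X_1\mid X_1+X_2)$. This is Ar{\i}kan's polar transform~\cite{a09}.
The fibring identity of~\cite{ggmt25} reads
\[
2\dist[X;X]=\dist[X^+;X^+]+\dist[X^-;X^-]+I,\qquad I\geq0.
\]
If $I$ is large, one of the two new variables has smaller self-distance than $X$.
If $I$ is small, characteristic two and the entropic Balog--Szemer\'edi--Gowers
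lemma show that the sum of two typical fibres has self-distance at most $3I$.
A penalty function records how far these replacements move from the original set.
Liao~\cite{l24} chose a better penalty and estimated it more carefully.

We keep the identity and the bound $3I$, and reprove both in Lemma~\ref{lem:four}.
We use no penalty.

\subsection{Summary of SY26 and Park26}\label{sec:recent}

Song and Yue~\cite{sy26} treat a family of conditional laws as a single object.
They assume many inverse inequalities at once and show that these imply strictly
better versions of themselves. We borrow both ideas, but need only two inequalities.

The closest method to ours is that of Park~\cite{p26}, which builds on Cohen and
Zakharov~\cite{cz25}. Park studies families whose average entropy inside each
subspace $V$ is at most $\lambda\dim V$. He observes that fibres inherit this
property. He then combines it with the bound $3I$ to show that such families
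nearly double their entropy when $\lambda$ is small.
Our \emph{ceilings} are his sparsity condition, and Lemma~\ref{lem:fibres} below
has the role of his Lemma~7.1. Our proof of it is different, and it stays
efficient for all $\lambda\in[0,1]$.

\subsection{Summary of Our Upper Bound}\label{sec:ours}

\paragraph{Balanced sources.}
Call a random variable on $\F_2^m$, possibly with side information,
\emph{balanced of rate $\lambda$} if it has entropy $\lambda m$ and no subspace
carries more than its share. A Harder--Narasimhan filtration~\cite{hn75} cuts
any variable into balanced pieces; see~\cite{bs21} for such filtrations of
submodular functions. For balanced $X,Y$ of rates $\lambda,\mu$ we prove
\begin{align}
\dist[X;X]/m&\geq\tfrac23\lambda(1-\lambda),\label{eq:D}\\
\HH[X\mid X+Y]/m&\leq\lambda\mu+\tfrac49\sqrt{\lambda(1-\lambda)\mu(1-\mu)}.\label{eq:T}
\end{align}
These are coordinate-free relatives of Mrs.\ Gerber's lemma~\cite{wz73}.

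\paragraph{Closing the loop.}
Suppose $X$ is nearly extremal for Eq.~\eqref{eq:D}. Then $X^+$ and $X^-$ are
nearly balanced, with rates on opposite sides of $\lambda$. Their first-order
effects cancel in the fibring identity, so $I/m$ is only quadratic in $\dist[X;X]/m$.
Hence sums of fibres are close to subspaces. Together with Eq.~\eqref{eq:T}, this
makes $\dist[X^-;X^-]$ larger than extremality allows.
Conversely, Eq.~\eqref{eq:D} yields Eq.~\eqref{eq:T} by a shorter argument.
Starting from the weak constant supplied by~\cite{ggmt25}, the two implications
improve each other until they reach $2/3$ and $4/9$.

\paragraph{Covering.}
Let $Y$ be uniform on $A$. From each balanced piece of $Y$ we take a subspace
whose dimension is the entropy of that piece, and we let $H$ be their span.
If $X$ is uniform on representatives of $A$ modulo $H$, then
$\HH[X]\leq\log K+\HH[X\mid X+Y]$. Eqs.~\eqref{eq:D} and~\eqref{eq:T} bound the
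last term by about $\frac{13}9\cdot\frac32\log K$. The exponent is therefore
$1+\frac{13}6=\frac{19}6$.

\subsection{Summary of Our Lower Bound}\label{sec:ours:lower}

A Hamming ball of density $1/K$ in very high dimension is a version of Ruzsa's
niveau set~\cite{r91}. Adding a ball of radius $\log K$ to it barely changes its
size. So we may adjoin $K$ independent translates of the small ball while keeping
the doubling $O(K)$. Each translate meets $K$ cosets of any subspace of
codimension $\log K$, which gives $K^2$ cosets in all.

\section{Preliminaries}

Section~\ref{sec:notation} collects notation and quoted results.
Section~\ref{sec:sources} defines sources, and Section~\ref{sec:hyp} states the
two hypotheses that we iterate.

\subsection{Notation and quoted results}\label{sec:notation}

Logarithms are binary. For $x\in[0,1]$, put $\bar x:=1-x$ and $q(x):=x\bar x$.
The letter $G$ denotes an $\F_2$-vector space of finite dimension $m\geq1$.
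For a subspace $V\leq G$, write $\pi_V$ for the quotient map and $\cU_V$ for the
uniform law on $V$. The Ruzsa distance between two laws is
$\dist[X;Y]:=\HH[X+Y]-\frac12\HH[X]-\frac12\HH[Y]$, computed with independent
copies. It is symmetric and obeys the triangle inequality~\cite{t10}.

We need one further external result, and only to start the iteration.

\begin{theorem}[{\cite[Theorem~1.8]{ggmt25}}]\label{thm:ggmt}
For all laws $X,Y$ on $G$, some $V\leq G$ satisfies
$\dist[X;\cU_V]+\dist[Y;\cU_V]\leq11\dist[X;Y]$.
\end{theorem}

Summation by parts shows that, if $c_1\geq\dots\geq c_N\geq0$, then
\begin{equation}\label{eq:abel}
\sum_{j=1}^Nc_ja_j\leq c_1\max_{j\leq N}(a_1+\dots+a_j).
\end{equation}

\subsection{Sources}\label{sec:sources}

A source is a random variable together with side information.

\begin{definition}[Source]
A source on $G$ is a pair $\bX=(X,Z)$, where $X$ is $G$-valued and the
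\emph{label} $Z$ takes finitely many values. Write $X_z$ for the law of $X$ given
$Z=z$. Set $\HH[\bX]:=\HH[X\mid Z]$, and call $\rt(\bX):=\HH[\bX]/m$ the
\emph{rate}. A law is a source with constant label. We identify sources that
differ by renaming the label or by adding a function of the label to $X$.
\end{definition}

Two sources can be combined in two ways.

\begin{definition}[Sum and meet]
Suppose $\bX=(X,Z)$ and $\bY=(Y,Z')$. Using independent copies, define
\[
\bX+\bY:=(X+Y,(Z,Z')),\qquad \bX\wedge\bY:=(X,(X+Y,Z,Z')).
\]
Set $\bX^+:=\bX+\bX$, $\bX^-:=\bX\wedge\bX$, and
$\dist[\bX;\bY]:=\E_{z,z'}\dist[X_z;Y_{z'}]$ with independent labels.
\end{definition}

The chain rule gives $\HH[\bX^\pm]=\HH[\bX]\pm\dist[\bX;\bX]$ and
\begin{equation}\label{eq:chain}
\HH[\bX+\bY]+\HH[\bX\wedge\bY]=\HH[\bX]+\HH[\bY],\qquad
\HH[\bX+\bY]-\HH[\bX\wedge\bY]=2\dist[\bX;\bY].
\end{equation}
In particular, $\HH[\bX\wedge\bY]$ is symmetric and at most $\min\{\HH[\bX],\HH[\bY]\}$.

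\begin{definition}[Pieces and filtrations]
Suppose $U\leq V\leq G$. The \emph{piece} $\bX_{V/U}$ is the source on $V/U$
obtained by appending $\pi_VX$ to the label, subtracting a fixed representative
of that coset from $X$, and reducing modulo $U$.
Set $h_\bX(V):=\HH[X\mid\pi_VX,Z]$, so that $\HH[\bX_{V/U}]=h_\bX(V)-h_\bX(U)$.
A \emph{filtration} is a chain $0=V_0<\dots<V_N=G$. For a filtration, write
$G_j:=V_j/V_{j-1}$, $m_j:=\dim G_j$, and $\bX_j:=\bX_{V_j/V_{j-1}}$.
\end{definition}

A piece of a piece is again a piece. The definitions also give
\begin{gather}
(\bX+\bY)_{G/V}=\bX_{G/V}+\bY_{G/V},\qquad
h_{\bX\wedge\bY}(V)=\HH[\bX_{V/0}\wedge\bY_{V/0}],\label{eq:commute}\\
2\dist[\bX;\cU_V]=\HH[\bX_{G/V}]+\dim V-h_\bX(V).\label{eq:subspace}
\end{gather}

\subsection{Balanced sources and the two hypotheses}\label{sec:hyp}

We compare the entropy of a source with dimension, on subspaces and on quotients.

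\begin{definition}[Ceiling, floor, balance]
Suppose $a\in[0,1]$. The source $\bX$ has \emph{ceiling} $a$ if
$h_\bX(V)\leq a\dim V$ for all $V\leq G$. It has \emph{floor} $a$ if
$\HH[\bX_{G/V}]\geq a\dim(G/V)$ for all $V\leq G$.
It is \emph{balanced} if its rate is a ceiling, or equivalently a floor.
\end{definition}

A ceiling of $\bX$ is a ceiling of each $\bX_{V/0}$, and a floor of $\bX$ is a
floor of each $\bX_{G/V}$. For $x,y,\theta\in[0,1]$, define
\[
\Omega_\theta(x,y):=xy+\theta\sqrt{q(x)q(y)},\qquad
\Phi_\theta(x,y):=x+y-\Omega_\theta(x,y).
\]
Both lie in $[0,1]$, since Cauchy--Schwarz gives $\sqrt{xy}+\sqrt{\bar x\bar y}\leq1$.

\begin{definition}[Diagonal and two-source hypotheses]
Let $\sD(\kappa)$ be the statement that, in every dimension $m$, each balanced
source $\bX$ satisfies $\dist[\bX;\bX]\geq\kappa m\,q(\rt(\bX))$.
Let $\sT(\theta)$ be the statement that, in every dimension, all balanced sources
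$\bX,\bY$ satisfy $\rt(\bX\wedge\bY)\leq\Omega_\theta(\rt(\bX),\rt(\bY))$.
\end{definition}

Note that $\sT(1)$ is true, because $\min\{x,y\}=xy+\min\{x\bar y,\bar xy\}\leq\Omega_1(x,y)$.

\section{Proof of the Upper Bound}

Section~\ref{sec:filt} develops filtrations, and Section~\ref{sec:copies} gives
the inequalities for independent copies. Section~\ref{sec:DT} deduces $\sT$ from
$\sD$. Section~\ref{sec:TD} uses $\sT$ to improve $\sD$.
Section~\ref{sec:cover} derives the entropic and covering statements.

\subsection{Filtrations}\label{sec:filt}

We begin with a form of the fibring inequality of~\cite{ggmt25}.

\begin{lemma}[Fibring]\label{lem:fibring}
Suppose $(V_j)$ is a filtration and $W\leq G$. Let $W_j$ be the image of
$W\cap V_j$ in $G_j$. Then
\[
\HH[(\bX+\bY)_{G/W}]\geq\sum_j\HH[(\bX_j+\bY_j)_{G_j/W_j}].
\]
In particular, $\HH[\bX\wedge\bY]\leq\sum_j\HH[\bX_j\wedge\bY_j]$ and
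$\dist[\bX;\bY]\geq\sum_j\dist[\bX_j;\bY_j]$.
\end{lemma}
\begin{proof}
Put $S:=X+Y$ and condition on the labels throughout. We have
\[
\HH[\pi_WS]=\sum_j\HH[\pi_{W+V_{j-1}}S\mid\pi_{W+V_j}S]
\geq\sum_j\HH[\pi_{W+V_{j-1}}S\mid\pi_{V_j}X,\pi_{V_j}Y].
\]
The first step is the chain rule, and the second adds conditioning.
In the $j$th term, $S$ lies in a known coset of $V_j$. Since
$V_j\cap(W+V_{j-1})=(W\cap V_j)+V_{j-1}$, that term equals
$\HH[(\bX_j+\bY_j)_{G_j/W_j}]$. For the last assertion, take $W=0$ and use
Eq.~\eqref{eq:chain}.
\end{proof}

Every source splits into balanced pieces.

\begin{lemma}[Harder--Narasimhan filtration]\label{lem:HN}
Every source $\bX$ has a filtration whose pieces $\bX_j$ are balanced, with rates
$\lambda_1\geq\dots\geq\lambda_N$. Each ceiling of $\bX$ is at least $\lambda_1$,
and each floor is at most $\lambda_N$.
\end{lemma}
\begin{proof}
Choose $V_1\neq0$ maximizing $h_\bX(V)/\dim V$, so that $\bX_1$ is balanced.
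Repeat with $\bX_{G/V_1}$. The inequality $h_\bX(V_2)\leq\lambda_1\dim V_2$ gives
$\lambda_2\leq\lambda_1$, and likewise at later steps. For the last assertion,
test with $V_1$ and $V_{N-1}$.
\end{proof}

Fix one such filtration for each source, call it the \emph{HN filtration}, and set
\[
Q(\bX):=\sum_jm_jq(\lambda_j).
\]
Two sources can be balanced together, without creating positive correlation
between their rates.

\begin{lemma}[Common filtration]\label{lem:common}
Suppose at least one of $\bX,\bY$ is balanced. Then there is a filtration in
which all $\bX_j,\bY_j$ are balanced, and their rates $x_j,y_j$ satisfy
$\sum_jm_jx_jy_j\leq m\,\rt(\bX)\rt(\bY)$.
\end{lemma}
\begin{proof}
We induct on $m$. By symmetry, assume that $\bX$ is balanced. If $\bY$ is balanced
too, use the trivial filtration. Otherwise the HN filtration of $\bY$ has at
least two pieces, with nonincreasing rates $\mu_j$. The partial sums of
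$\HH[\bX_j]-m_j\rt(\bX)$ are nonpositive, so Eq.~\eqref{eq:abel} gives
$\sum_j\mu_j\HH[\bX_j]\leq\rt(\bX)\HH[\bY]$. Now refine each piece by induction.
\end{proof}

The next two lemmas extend our hypotheses beyond balanced sources.
When $\kappa$ is fixed, write $x^\pm:=x\pm\kappa q(x)$.

\begin{lemma}[Consequences of $\sD$]\label{lem:D}
Suppose $\sD(\kappa)$ holds, where $0<\kappa\leq1$.
\begin{enumerate}
\item Every source satisfies $\dist[\bX;\bX]\geq\kappa Q(\bX)$.
\item If $a$ is a floor or a ceiling of $\bX$, then
$\dist[\bX;\bX]/m\geq\kappa(q(a)-|\rt(\bX)-a|)$.
\item If $\bX$ is balanced of rate $\lambda$, then $\bX^+$ has floor $\lambda^+$
and $\bX^-$ has ceiling $\lambda^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~1 is Lemma~\ref{lem:fibring} for the HN filtration. Part~2 follows because
$q$ is $1$-Lipschitz and all the $\lambda_j$ lie on one side of $a$.

For Part~3, note that $x\mapsto x^\pm$ is nondecreasing. The HN rates of
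$\bX_{G/V}$ are at least $\lambda$, so Part~1 gives
$\HH[(\bX_{G/V})^+]\geq\lambda^+\dim(G/V)$. The HN rates of $\bX_{V/0}$ are at most
$\lambda$, so Part~1 gives $\HH[(\bX_{V/0})^-]\leq\lambda^-\dim V$.
Apply Eq.~\eqref{eq:commute}.
\end{proof}

\begin{lemma}[Consequences of $\sT$]\label{lem:T}
Suppose $\sT(\theta)$ holds, where $0<\theta\leq1$, and let $\lambda,\mu\in[0,1]$.
\begin{enumerate}
\item If $\bX$ has ceiling $\lambda$ and $\rt(\bY)\leq\mu$, then
$\rt(\bX\wedge\bY)\leq\Omega_\theta(\lambda,\mu)$.
\item If $\bX$ has floor $\lambda$ and $\rt(\bY)\geq\mu$, then
$\rt(\bX+\bY)\geq\Phi_\theta(\lambda,\mu)$.
\item If $\bX,\bY$ are balanced of rates $\lambda,\mu$, then $\bX\wedge\bY$ has
ceiling $\Omega_\theta(\lambda,\mu)$ and $\bX+\bY$ has floor $\Phi_\theta(\lambda,\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $u:=\lambda\bar\mu$ and $v:=\bar\lambda\mu$. Define
$\ell(x,y):=xy+ax\bar y+b\bar xy$, where
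\[
(a,b):=\begin{cases}
(0,1)&\text{if }v\leq\theta\sqrt{uv},\\
(1,0)&\text{if }u\leq\theta\sqrt{uv}<v,\\
(\frac\theta2\sqrt{v/u},\frac\theta2\sqrt{u/v})&\text{otherwise.}
\end{cases}
\]
In all cases $a+b\leq1$ and $\ell(\lambda,\mu)\leq\Omega_\theta(\lambda,\mu)$.
So the coefficient of $xy$ in $\ell$ is nonnegative, and both partial derivatives
of $\ell$ lie in $[0,1]$ on $[0,1]^2$.

We claim that $\rt(\bX'\wedge\bY')\leq\ell(\rt(\bX'),\rt(\bY'))$ for all
balanced $\bX',\bY'$. In the first two cases $\ell$ is $y$ or $x$, and the claim is
trivial. In the third it follows from $\sT(\theta)$ and the AM--GM inequality.
By Lemmas~\ref{lem:fibring} and~\ref{lem:common}, the claim remains true when only
$\bX'$ is balanced.

Take the HN filtration of $\bX$, and put $\mu_j:=\rt(\bY_j)$. For Part~1, we have
\[
\HH[\bX\wedge\bY]\leq\sum_jm_j\ell(\lambda_j,\mu_j)
\leq\sum_jm_j\ell(\lambda,\mu_j)\leq m\,\ell(\lambda,\mu).
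\]
The first step uses Lemma~\ref{lem:fibring} and the claim. The second uses
$\lambda_j\leq\lambda$. The last holds because $\ell(\lambda,\cdot)$ is affine and
nondecreasing. Part~2 is the same argument with the nondecreasing function
$x+y-\ell(x,y)$. For Part~3, apply Parts~1 and~2 on subspaces and quotients, and
use Eq.~\eqref{eq:commute}.
\end{proof}

The iteration starts from Theorem~\ref{thm:ggmt}.

\begin{lemma}[Initial constant]\label{lem:initial}
The statement $\sD(1/24)$ holds.
\end{lemma}
\begin{proof}
Let $\bX$ be balanced of rate $\lambda$, and put $d:=\dist[\bX;\bX]$. Some label
value $z$ has $\dist[X_z;\bX]\leq d$. The triangle inequality gives
$\dist[X_z;X_z]\leq2d$. Theorem~\ref{thm:ggmt} then gives $V$ with
$\dist[X_z;\cU_V]\leq11d$, so $\dist[\bX;\cU_V]\leq12d$. By
Eq.~\eqref{eq:subspace} and balance,
$24d\geq\lambda\dim(G/V)+\bar\lambda\dim V\geq mq(\lambda)$.
\end{proof}

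\subsection{Inequalities for independent copies}\label{sec:copies}

The following lemma is the core of~\cite{ggmt25}, written for sources.
See Corollary~4.2 and Lemma~A.2 there, and also~\cite[Section~6]{p26}.

\begin{lemma}[Four copies]\label{lem:four}
Suppose $\bX,\bY$ are sources, and put $\bS:=\bX+\bY$ and $\bM:=\bX\wedge\bY$. Then
\[
I:=2\dist[\bX;\bY]-\dist[\bS;\bS]-\dist[\bM;\bM]\geq0.
\]
If $\bX=\bY$, then $\E_{z,z'}\dist[M_z*M_{z'};M_z*M_{z'}]\leq3I$, where $z,z'$
are independent labels of $\bM$ and $*$ denotes convolution.
\end{lemma}
\begin{proof}
Take independent copies $X_1,X_2$ of $\bX$ and $Y_1,Y_2$ of $\bY$. Every entropy
in this proof is conditioned on their four labels and on $X_1+X_2+Y_1+Y_2$. Put
\[
A:=X_1+Y_2,\qquad B:=Y_1+Y_2,\qquad C:=X_1+Y_1=A+B.
\]
Then $\HH[A]=\HH[\bS^-]$. Given $C$ we also know $X_2+Y_2$, so $A$ is a known
translate of $X_1+X_2$. Its conditional law is thus a translate of $M_z*M_{z'}$,
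and $\HH[A\mid C]=\HH[\bM^+]$. By Eq.~\eqref{eq:chain}, $I=\II[A:C]\geq0$.

Now suppose $\bX=\bY$. Permuting $X_1,Y_1,Y_2$ shows that $A,B,C$ have a common
entropy $h$. Let $(A',B')$ be a copy of $(A,B)$ that is conditionally independent
of it given $C$ and the standing conditioning. Put $R:=A+A'=B+B'$. We have
\[
\HH[R\mid C]\leq\HH[R]\leq\HH[R,A]+\HH[R,B]-\HH[R,A,B]\leq4h-(3h-2I)=h+2I.
\]
The second step is submodularity. The third uses $\HH[R,A]=\HH[A,A']\leq2h$, the
same bound for $B$, and $\HH[R,A,B]=\HH[C,A,A']=h+2(h-I)$.
The required expectation is $\HH[R\mid C]-\HH[A\mid C]\leq(h+2I)-(h-I)$.
\end{proof}

For sources of very different rates we use three copies. The first inequality
below goes back to Kaimanovich and Vershik~\cite{kv83}.

\begin{lemma}[Three copies]\label{lem:three}
Suppose $g:=\HH[\bX+\bY]-\HH[\bX]=\HH[\bY]-\HH[\bX\wedge\bY]$. Then
\[
\HH[\bX+\bY^+]-\HH[\bX]\leq2g,\qquad\HH[\bY]-\HH[\bX^-\wedge\bY]\leq2g.
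\]
\end{lemma}
\begin{proof}
Condition on all labels, so that $g=\II[Y:X+Y]$. By data processing,
\[
\HH[X+Y_1+Y_2]-\HH[X+Y_1]=\II[Y_2:X+Y_1+Y_2]\leq g,
\]
which gives the first bound. The left side of the second bound is
$\II[Y:X_1+Y,X_2+Y]$. This is at most $2g$, since the two sums are independent given $Y$.
\end{proof}

\subsection{From the diagonal bound to the two-source bound}\label{sec:DT}

We apply Lemma~\ref{lem:four} when the two rates are close, and
Lemma~\ref{lem:three} when they are not.

\begin{lemma}[Two-source step]\label{lem:DT}
Suppose $0<\kappa\leq2/3$ and $\sD(\kappa)$ holds. Then $\sT(1-5\kappa/6)$ holds.
\end{lemma}
\begin{proof}
The set of $\theta\in[1-5\kappa/6,1]$ satisfying $\sT(\theta)$ is closed and
contains $1$. Let $\theta$ be its least element, and put $k:=1-\theta\leq5\kappa/6$.
It suffices to prove $\sT(\theta-c)$ for some $c>0$, since then $\theta$ must be
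the left endpoint.

Let $\bX,\bY$ be balanced of rates $\lambda\geq\mu$. Put $u:=\lambda\bar\mu$,
$v:=\bar\lambda\mu$, and $w:=\sqrt{uv}$. If $v=0$, then
$\rt(\bX\wedge\bY)\leq\mu=\lambda\mu$ and there is nothing to prove.
Otherwise put $r:=\sqrt{u/v}\geq1$ and $r_0:=1+2\kappa/3$. Abbreviate
$\Omega:=\Omega_\theta(\lambda,\mu)$ and $\Phi:=\Phi_\theta(\lambda,\mu)$, and let
$\epsilon:=\Omega-\rt(\bX\wedge\bY)\geq0$. We must show $\epsilon\geq cw$, with $c>0$
depending only on $\kappa$.

\paragraph{Case 1: $r\leq r_0$.}
By Lemma~\ref{lem:T}, $\bX+\bY$ has floor $\Phi$ and rate $\Phi+\epsilon$, while
$\bX\wedge\bY$ has ceiling $\Omega$ and rate $\Omega-\epsilon$.
Lemma~\ref{lem:four} and Part~2 of Lemma~\ref{lem:D} give
\begin{equation}\label{eq:case1}
\Phi-\Omega+2\epsilon\geq\kappa(q(\Phi)+q(\Omega)-2\epsilon).
\end{equation}
Put $\rho:=(r-1)^2/(2r)$, so that $u+v=2w(1+\rho)$. Then
\[
\frac{\Phi-\Omega}2=w(\rho+k),\qquad
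\frac{q(\Phi)+q(\Omega)}2=w(1+\rho)-w^2\rho(\rho+2)-w^2(\rho+k)^2.
\]
Moreover $2w(\rho+2)=(\sqrt u+\sqrt v)^2\leq1$, and in particular $w\leq1/4$.
The assumption $r\leq r_0$ gives $\rho\leq2\kappa^2/(9+6\kappa)$. Both this bound and
$\kappa(2-\kappa)/(9+6\kappa)$ increase on $(0,2/3]$, and both equal $8/117$ at $2/3$.
We have
\[
\frac{(1+\kappa)\epsilon}{\kappa w}
\geq1-\frac k\kappa-\frac{\rho(2-\kappa)}{2\kappa}-\frac{(\rho+k)^2}4
\geq\frac16-\frac8{117}-\frac14\Bigl(\frac{73}{117}\Bigr)^2=\frac{53}{54756}.
\]
The first step substitutes the identities above into Eq.~\eqref{eq:case1} and uses
the two bounds on $w$. The second uses the bounds on $\rho$ and $k\leq5\kappa/6\leq65/117$.

\paragraph{Case 2: $r>r_0$.}
In Lemma~\ref{lem:three}, $g/m=v-\theta w+\epsilon$. Lemma~\ref{lem:D} gives
$\rt(\bY^+)\geq\mu^+$ and $\rt(\bX^-)\leq\lambda^-$. By Lemmas~\ref{lem:T}
and~\ref{lem:three}, $2g/m$ is therefore at least each of
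$\Phi_\theta(\lambda,\mu^+)-\lambda$ and $\mu-\Omega_\theta(\lambda^-,\mu)$.
These two quantities equal
\[
v(1+\kappa\bar t)-\theta w\sqrt{(1+\kappa\bar t)(1-\kappa t)}
\]
at $t=\mu$ and $t=\bar\lambda$, respectively. Choose
$t:=\min\{\mu,\bar\lambda\}\leq1/2$, and put $y:=\kappa(1/2-t)\in[0,1/3]$.
The square root is
\[
\sqrt{(1+y)^2-\kappa^2/4}\leq1+y-\frac{\kappa^2}{8(1+y)}\leq2-(1-y)(1+\kappa^2/8).
\]
Also $1-\kappa\bar t=1-y-\kappa/2\leq(1-y)(1-\kappa/2)$. We have
\[
\frac{2\epsilon}{(1-y)w}\geq\theta\Bigl(1+\frac{\kappa^2}8\Bigr)-\frac{1-\kappa/2}r
\geq\frac\kappa{r_0}\Bigl(\frac13-\frac{31\kappa}{72}-\frac{\kappa^2}{48}-\frac{5\kappa^3}{72}\Bigr)
\geq\frac{4\kappa}{243r_0}.
\]
The first step combines these estimates with $v=w/r$. The second uses
$\theta\geq1-5\kappa/6$ and $r\geq r_0$. The last uses $\kappa\leq2/3$.
\end{proof}

\subsection{From the two-source bound to a better diagonal bound}\label{sec:TD}

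The next lemma is the main new step. If sums of the conditional laws of a source
are close to subspaces, then its meet with itself is nearly as small as it would
be for a random subspace with the same ceiling.

\begin{lemma}[Nearly linear sums force a small meet]\label{lem:fibres}
Suppose $\sT(\theta)$ holds, where $0<\theta\leq1$. Suppose $\beta\geq0$ and
$\gamma\in[0,1]$ satisfy
\begin{equation}\label{eq:cert}
\Omega_\theta(x,y)\leq\beta xy+\gamma q(\Phi_\theta(x,y))\qquad\text{for all }x,y\in[0,1].
\end{equation}
Then every source $\bY$ with ceiling $a$ satisfies
\[
\HH[\bY^-]\leq\beta a^2m+\gamma\E_{z,z'}Q(Y_z*Y_{z'}).
\]
\end{lemma}
\begin{proof}
Fix $z$, and take the HN filtration of the law $Y_z$, with dimensions $m_j$ and
rates $\lambda_j$. Now fix $z'$, and refine each piece by Lemma~\ref{lem:common}.
This gives a filtration whose $i$th piece has dimension $n_i$, and on which
$Y_z$ and $Y_{z'}$ are balanced of rates $x_i$ and $y_i$. We have
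\begin{equation}\label{eq:corr}
\E_{z'}\sum_in_ix_iy_i\leq\sum_j\lambda_j\HH[\bY_j]\leq a\sum_jm_j\lambda_j=a\HH[Y_z].
\end{equation}
The first step uses Lemma~\ref{lem:common} and the fact that the first filtration
does not depend on $z'$. The second uses Eq.~\eqref{eq:abel} and the ceiling of $\bY$.

Put $P:=Y_z*Y_{z'}$ and $\Phi_i:=\Phi_\theta(x_i,y_i)$. Let $\nu_1,\dots,\nu_m$ be the
HN rates of $P$, each repeated according to its dimension. For $t\in[0,1]$, let
$W$ be the member of the HN filtration of $P$ made up of the pieces of rate above
$t$. Let $w_i$ be the dimension of the space $W_i$ in Lemma~\ref{lem:fibring}, for
the refined filtration, so that $\sum_iw_i=\dim W$. We have
\[
\sum_{l=1}^m\min\{\nu_l,t\}=\HH[P_{G/W}]+t\dim W
\geq\sum_i\bigl(\Phi_i(n_i-w_i)+tw_i\bigr)\geq\sum_in_i\min\{\Phi_i,t\}.
\]
The second step uses Lemma~\ref{lem:fibring} and the floors in Part~3 of
Lemma~\ref{lem:T}. For $\nu\in[0,1]$,
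\[
\nu+\gamma q(\nu)=(1-\gamma)\min\{\nu,1\}+2\gamma\int_0^1\min\{\nu,t\}\,dt.
\]
Hence $\HH[P]+\gamma Q(P)\geq\sum_in_i(\Phi_i+\gamma q(\Phi_i))$. It follows that
\[
\HH[Y_z\wedge Y_{z'}]=\sum_in_i(x_i+y_i)-\HH[P]\leq\beta\sum_in_ix_iy_i+\gamma Q(P).
\]
The first step is Eq.~\eqref{eq:chain}, and the second uses Eq.~\eqref{eq:cert}.
Average over $z,z'$, and apply Eq.~\eqref{eq:corr} and $\HH[\bY]\leq am$.
\end{proof}

Valid pairs $(\beta,\gamma)$ come from the tangents to one convex function. For $p\geq0$, set
\[
\varphi(p):=\frac{p(p+\theta)(1+(2-\theta)p)}{(1+p)^2}.
\]

\begin{lemma}[Tangent coefficients]\label{lem:tangent}
Suppose $4/9\leq\theta\leq1$ and $p_0>0$. Define $\gamma:=\theta/\varphi'(p_0)$ and
$\beta:=1+\theta p_0-\gamma\varphi(p_0)$. Then $2/7\leq\gamma\leq1$, $\beta\geq1$, and
Eq.~\eqref{eq:cert} holds.
\end{lemma}
\begin{proof}
With $k:=1-\theta$ and $t:=1+p$,
\[
\varphi=(1+k)t-(1+3k+k^2)+\frac{2k(1+k)}t-\frac{k^2}{t^2}.
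\]
So $\varphi''=2k(2(1+k)t-3k)/t^4\geq0$, and $\varphi'$ increases from $\theta$ to
$2-\theta$. This gives the bounds on $\gamma$. By convexity,
$1+\theta p\leq\beta+\gamma\varphi(p)$ for all $p\geq0$. Taking $p=0$ gives $\beta\geq1$.

Eq.~\eqref{eq:cert} is trivial if $xy=0$. Otherwise put $p:=\sqrt{\bar x\bar y/(xy)}$.
Then $\Omega_\theta=xy(1+\theta p)$ and $1-\Phi_\theta=xy\,p(p+\theta)$. Since
$xy(1+p)^2\leq1$,
\[
q(\Phi_\theta)\geq xy\,p(p+\theta)\Bigl(1-\frac{p(p+\theta)}{(1+p)^2}\Bigr)=xy\,\varphi(p).
\]
Now multiply the tangent inequality by $xy$.
\end{proof}

We also need one inequality between real numbers. Its proof is in Appendix~\ref{app}.

\begin{lemma}[Scalar inequality]\label{lem:scalar}
Suppose $0<\kappa\leq2/3$, $\theta=1-5\kappa/6$, and $0<\lambda<1$. Put
$a:=\lambda-\kappa q(\lambda)$ and $p_0:=(1-\kappa)\bar a/(\theta a)$. Then
\[
a^2\varphi(p_0)\geq6\kappa^2q(\lambda)^2+\kappa^2q(\lambda)/50.
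\]
\end{lemma}

We can now close the loop.

\begin{theorem}[Growth of balanced sources]\label{thm:growth}
The statements $\sD(2/3)$ and $\sT(4/9)$ hold.
\end{theorem}
\begin{proof}
The set of $\kappa\in[1/24,2/3]$ satisfying $\sD(\kappa)$ is closed, and it is
nonempty by Lemma~\ref{lem:initial}. Let $\kappa$ be its largest element.
Lemma~\ref{lem:DT} gives $\sT(\theta)$ for $\theta:=1-5\kappa/6$.
We will prove $\sD(\kappa+\kappa^3/750)$. This forces $\kappa=2/3$ and $\theta=4/9$.

Let $\bX$ be balanced of rate $\lambda\in(0,1)$; the rates $0$ and $1$ are trivial.
Write $\dist[\bX;\bX]/m=\kappa q(\lambda)+\epsilon$ with $\epsilon\geq0$.
By Lemma~\ref{lem:D}, $\bX^+$ has floor $\lambda^+$ and rate $\lambda^++\epsilon$,
while $\bM:=\bX^-$ has ceiling $a:=\lambda^-$ and rate $a-\epsilon$. The same lemma gives
\[
\dist[\bX^+;\bX^+]/m\geq\kappa(q(\lambda^+)-\epsilon),\qquad
s:=\dist[\bM;\bM]/m-\kappa(q(a)-\epsilon)\geq0.
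\]
Let $I$ be as in Lemma~\ref{lem:four} with $\bY=\bX$. Since
$2q(\lambda)-q(\lambda^+)-q(\lambda^-)=2\kappa^2q(\lambda)^2$,
\begin{equation}\label{eq:I}
I/m+s\leq2\kappa^3q(\lambda)^2+4\epsilon.
\end{equation}

Take $p_0$ from Lemma~\ref{lem:scalar} and $\beta,\gamma$ from
Lemma~\ref{lem:tangent}. Lemma~\ref{lem:four} and Part~1 of Lemma~\ref{lem:D} give
$\E Q(M_z*M_{z'})\leq3I/\kappa$. So Lemma~\ref{lem:fibres} yields
\[
a^2+(1-\kappa)q(a)-s-\epsilon\leq\rt(\bM^-)\leq\beta a^2+\frac{3\gamma}\kappa\cdot\frac Im,
\]
where the left inequality comes from the definition of $s$. We have
\[
\gamma a^2\varphi(p_0)=(1-\kappa)q(a)-(\beta-1)a^2
\leq\frac{3\gamma}\kappa\Bigl(\frac Im+s+\epsilon\Bigr)
\leq\gamma\Bigl(6\kappa^2q(\lambda)^2+\frac{15\epsilon}\kappa\Bigr).
\]
The first step follows from the choices of $p_0$ and $\beta$. The second uses the
previous display and $3\gamma/\kappa\geq9/7>1$. The last is Eq.~\eqref{eq:I}.
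Lemma~\ref{lem:scalar} now gives $\epsilon\geq\kappa^3q(\lambda)/750$.
\end{proof}

\subsection{Entropic and covering consequences}\label{sec:cover}

A random member of the HN filtration gives the entropic statements.

\begin{corollary}[Entropic bounds]\label{cor:entropic}
Suppose $X,Y$ are laws on $G$. Then there are subspaces $V,V'\leq G$ with
\[
2\dist[X;\cU_V]\leq3\dist[X;X],\qquad
\dist[X;\cU_{V'}]+\dist[Y;\cU_{V'}]\leq\tfrac{24}5\dist[X;Y].
\]
\end{corollary}
\begin{proof}
Take the HN filtration of $X$, with rates $\lambda_j$, and put $\mu_j:=\rt(Y_j)$.
For $t$ uniform in $[0,1]$, let $V(t)$ be made up of the pieces with $\lambda_j>t$.
By Eq.~\eqref{eq:subspace},
\[
\E_t\dist[Y;\cU_{V(t)}]=\sum_jm_jb_j,\qquad
b_j:=\tfrac12(\lambda_j\bar\mu_j+\bar\lambda_j\mu_j).
\]
For $Y=X$ this equals $Q(X)\leq\frac32\dist[X;X]$, which proves the first bound.
In general, Lemma~\ref{lem:T} gives
$\dist[X_j;Y_j]/m_j\geq b_j-\frac49\sqrt{q(\lambda_j)q(\mu_j)}\geq\frac59b_j$.
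By Lemma~\ref{lem:fibring}, $\E_t\dist[Y;\cU_{V(t)}]\leq\frac95\dist[X;Y]$.
Add $\E_t\dist[X;\cU_{V(t)}]\leq\frac32\dist[X;X]\leq3\dist[X;Y]$.
\end{proof}

The constant $3$ cannot be replaced by $2.34$. Indeed, a bit $X$ with
$\Pr[X=1]=0.11$ has $\dist[X;X]<0.2136$, while $2\dist[X;\cU_V]>0.4999$ for both
subspaces $V$ of $\F_2$.

For the covering theorem we apply both hypotheses directly.

\begin{theorem}[Upper bound]\label{thm:upper}
Suppose $A$ is a nonempty subset of $\F_2^n$ with $|A+A|\leq K|A|$. Then some
$H\leq\F_2^n$ satisfies $|H|\leq|A|$ and $|\pi_H(A)|\leq2K^{19/6}$.
\end{theorem}
\begin{proof}
For $\lambda\in[0,1]$, let $c(\lambda)$ be the point of $[0,1]$ nearest to
$(13\lambda-2)/9$. We claim that a balanced source $\bY$ of rate $\lambda$ and any
source $\bX$ of rate $\mu$ satisfy
\begin{equation}\label{eq:linear}
\rt(\bX\wedge\bY)\leq\tfrac{13}9q(\lambda)+c(\lambda)(\mu-\bar\lambda).
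\end{equation}
If $2/13\leq\lambda\leq11/13$, the right side is
$\lambda\mu+\frac29(\lambda\mu+\bar\lambda\bar\mu)\geq\Omega_{4/9}(\lambda,\mu)$, and
Theorem~\ref{thm:growth} and Lemma~\ref{lem:T} apply. If $\lambda<2/13$, use
$\rt(\bX\wedge\bY)\leq\lambda\leq\frac{13}9q(\lambda)$. If $\lambda>11/13$, use
$\rt(\bX\wedge\bY)\leq\mu$ and $\bar\lambda\leq\frac{13}9q(\lambda)$.

Let $Y$ be uniform on $A$, with HN filtration $(V_j)$ and rates $\lambda_j$.
For each $j$, the integer $\lfloor h_Y(V_j)\rfloor-\lfloor h_Y(V_{j-1})\rfloor$ lies
between $0$ and $m_j$. Choose that many vectors of $V_j$, independent modulo
$V_{j-1}$, and let $H$ be the span of all the chosen vectors. Then
$\dim(H\cap V_j)=\lfloor h_Y(V_j)\rfloor$ for every $j$. In particular $|H|\leq|A|$.

Let $T\subseteq A$ contain one point from each coset of $H$ that meets $A$.
Let $X$ be uniform on $T$, and put $\mu_j:=\rt(X_j)$. A coset of $V_j$ contains at
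most $|V_j|/|H\cap V_j|$ points of $T$. Therefore
\begin{equation}\label{eq:partial}
\sum_{i\leq j}m_i(\mu_i-\bar\lambda_i)=h_X(V_j)-\dim V_j+h_Y(V_j)
\leq h_Y(V_j)-\lfloor h_Y(V_j)\rfloor\leq1.
\end{equation}
We have
\begin{align*}
\log|T|&=\HH[X+Y]-\HH[Y]+\HH[X\wedge Y]\\
&\leq\log K+\tfrac{13}9Q(Y)+\sum_jc(\lambda_j)m_j(\mu_j-\bar\lambda_j)\\
&\leq\log K+\tfrac{13}9Q(Y)+1\\
&\leq\tfrac{19}6\log K+1.
\end{align*}
The first step is Eq.~\eqref{eq:chain}. The second uses $T+A\subseteq A+A$,
Lemma~\ref{lem:fibring}, and Eq.~\eqref{eq:linear}. The third uses
Eqs.~\eqref{eq:abel} and~\eqref{eq:partial}, since $c(\lambda_j)\in[0,1]$ is
nonincreasing in $j$. The last uses $Q(Y)\leq\frac32\dist[Y;Y]\leq\frac32\log K$,
which follows from Theorem~\ref{thm:growth} and Lemma~\ref{lem:D}.
\end{proof}

\section{Proof of the Lower Bound}

Let $\cB_R\subseteq\F_2^n$ be the set of vectors of Hamming weight at most $R$.

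\begin{theorem}[Lower bound]\label{thm:lower}
Suppose $t\geq4$ is an integer and $K:=3\cdot2^t$. Then some binary vector space
contains a nonempty set $A$ with $|A+A|\leq K|A|$ such that $|\pi_H(A)|\geq K^2/18$
for every subspace $H$ with $|H|\leq|A|$. Consequently $C_*\geq2$.
\end{theorem}
\begin{proof}
Put $L:=2^t$. We keep $t$ fixed and take $n$ large. Let $R$ be least with
$|\cB_R|\geq2^{n-t}$. Each Hamming sphere has $O(2^n/\sqrt n)$ points, so
$|\cB_R|$ and $|\cB_{R+t}|$ are both $(1+o(1))2^{n-t}$. Let $e_1,\dots,e_L$ be a
basis of $\F_2^L$, and define
\[
A:=(\cB_R\times\{0\})\cup(\cB_t\times\{e_1,\dots,e_L\})\subseteq\F_2^n\times\F_2^L.
\]
For large $n$, we have $2^{n-t}\leq|A|<2^{n-t+1}$ and
\[
|A+A|\leq2^n+L|\cB_{R+t}|+2^L|\cB_{2t}|=(2+o(1))2^n\leq3L|A|.
\]
The first step counts separately the sums with two, one, and no summands from
$\cB_R\times\{0\}$.

Suppose $|H|\leq|A|$, so that $\dim H\leq n-t$. Let $W$ be the projection of $H$ to
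$\F_2^L$, and put $j:=\dim W$. The subspace $H_0:=\{x:(x,0)\in H\}$ has dimension
at most $n-t-j$.

If $j\geq2t$, then $\cB_R\times\{0\}$ already meets at least
$|\cB_R|/|H_0|\geq2^j\geq L^2$ cosets of $H$.

Now suppose $j<2t$. Since $H_0$ has codimension at least $t$, some $t$ standard
basis vectors of $\F_2^n$ are independent modulo $H_0$. Their span lies in $\cB_t$.
Hence each set $\cB_t\times\{e_i\}$ meets at least $L$ cosets of $H$.
The $e_i$ span $\F_2^L/W$, so they occupy at least $L-j\geq L/2$ cosets of $W$.
Points whose second coordinates differ modulo $W$ lie in different cosets of $H$.
Thus $|\pi_H(A)|\geq L^2/2=K^2/18$.
\end{proof}

\appendix
\section{Proof of the scalar inequality}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Put $k:=5\kappa/6$ and $\sigma:=1/(1+p_0)$. Then
$\varphi(p_0)=p_0(1-k\sigma)(1+k\bar\sigma)$ and $a^2p_0=(1-\kappa)q(a)/\theta$.
Also $q(a)=q(\lambda)(1-\kappa\bar\lambda)(1+\kappa\lambda)$. Hence
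\begin{equation}\label{eq:three}
\frac{a^2\varphi(p_0)}{\kappa^2q(\lambda)}
=\frac{1-\kappa}\theta\cdot\frac{(1-\kappa\bar\lambda)(1+\kappa\lambda)}\kappa\cdot f(\kappa,\sigma),
\end{equation}
where
\[
f(\kappa,\sigma):=\frac{(1-k\sigma)(1+k\bar\sigma)}\kappa
=\frac1\kappa+\frac56(1-2\sigma)-\frac{25}{36}\kappa q(\sigma).
\]
We bound each of the three positive factors below by its value at $\kappa=2/3$.

The first factor is at least $3/4$. The second equals
$1/\kappa+2\lambda-1-\kappa q(\lambda)$, which decreases in $\kappa$. It is therefore
at least $(1+2\lambda)(3+2\lambda)/6$.

For the third factor, put $x:=\lambda+2\lambda^2$ and $\sigma_*:=4x/(9+x)$.
The bound on the first factor gives $\sigma\leq4a/(3+a)$. The map $a\mapsto4a/(3+a)$
is increasing and $\frac43$-Lipschitz on $[0,1]$, and it sends $x/3$ to $\sigma_*$.
Since $a=x/3+(\frac23-\kappa)q(\lambda)$, we get
$\sigma\leq\sigma_*+\frac13(\frac23-\kappa)$. On $(0,\frac23]\times[0,1]$ we have
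$\partial_\kappa f\leq-\frac94$ and $-\frac94\leq\partial_\sigma f\leq0$. Hence
\[
f(\kappa,\sigma)\geq f(\tfrac23,\sigma_*)=\frac{(81-11x)(21-x)}{9(9+x)^2}.
\]

So the right side of Eq.~\eqref{eq:three} is at least
$6q(\lambda)+E/(72(9+x)^2)$, where
\begin{align*}
E&:=(1+2\lambda)(3+2\lambda)(81-11x)(21-x)-432q(\lambda)(9+x)^2\\
&=5103-22320\lambda+29685\lambda^2-14228\lambda^3+12288\lambda^4+528\lambda^5+1904\lambda^6.
\end{align*}
Completing the square gives $12288\lambda^4-14228\lambda^3\geq-4119\lambda^2$.
Dropping the last two terms of $E$, we obtain
\[
E\geq5103-22320\lambda+25566\lambda^2\geq5103-\frac{11160^2}{25566}>231.
\]
Finally $x\leq3$, and $231/(72\cdot144)>1/50$.
\end{proof}

\begin{thebibliography}{GGMT25}

\bibitem[Ar{\i}09]{a09}
E.~Ar{\i}kan. Channel polarization: a method for constructing capacity-achieving
codes for symmetric binary-input memoryless channels.
\emph{IEEE Trans. Inform. Theory}, 55:3051--3073, 2009.

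\bibitem[BdS21]{bs21}
E.~Breuillard and N.~de Saxc\'e. A subspace theorem for manifolds.
arXiv:2101.04055, 2021.

\bibitem[CZ25]{cz25}
A.~Cohen and D.~Zakharov. Moderate-doubling sets in $\F_2^n$ intersect subspaces.
arXiv:2512.19884, 2025.

\bibitem[GGMT25]{ggmt25}
W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao. On a conjecture of Marton.
\emph{Ann. of Math.}, 201:515--549, 2025.

\bibitem[GT09]{gt09}
B.~Green and T.~Tao. Freiman's theorem in finite fields via extremal set theory.
\emph{Combin. Probab. Comput.}, 18:335--355, 2009.

\bibitem[HN75]{hn75}
G.~Harder and M.~S. Narasimhan. On the cohomology groups of moduli spaces of
vector bundles on curves. \emph{Math. Ann.}, 212:215--248, 1975.

\bibitem[KV83]{kv83}
V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary
and entropy. \emph{Ann. Probab.}, 11:457--490, 1983.

\bibitem[Lia24]{l24}
J.-J. Liao. Improved exponent for Marton's conjecture in $\F_2^n$.
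arXiv:2404.09639, 2024.

\bibitem[Par26]{p26}
J.~Park. Dimension-free exponential entropy quotients over $\F_2$.
arXiv:2610.38525, 2026.

\bibitem[Ruz91]{r91}
I.~Z. Ruzsa. Arithmetic progressions in sumsets.
\emph{Acta Arith.}, 60:191--202, 1991.

\bibitem[Ruz99]{r99}
I.~Z. Ruzsa. An analog of Freiman's theorem in groups.
\emph{Ast\'erisque}, 258:323--326, 1999.

\bibitem[SY26]{sy26}
Z.~Song and S.~Yue. An improvement to the upper bound for Marton's covering
conjecture. arXiv:2608.30336, 2026.

\bibitem[Tao10]{t10}
T.~Tao. Sumset and inverse sumset theory for Shannon entropy.
\emph{Combin. Probab. Comput.}, 19:603--639, 2010.

\bibitem[WZ73]{wz73}
A.~D. Wyner and J.~Ziv. A theorem on the entropy of certain binary sequences and
applications: Part~I. \emph{IEEE Trans. Inform. Theory}, 19:769--772, 1973.

\end{thebibliography}

\end{document}
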